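# The Optimal Low-Rate Reduction of Total Correlation by Independent Attributes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine to first order how much total correlation can be removed from a discrete random vector by $k$ independent attributes, each of information rate at most $\delta$. Huang, Xu and Zheng gave an eigenvalue formula for this quantity, assuming that every attribute symbol has probability above a fixed $\gamma>0$. We remove this assumption. Uniformly for $0\le\gamma\le1/2$, the optimum is $\delta S_k(\delta/\gamma)+O(\delta^{3/2}(\gamma+\delta)^{1/2})$, where $S_k$ is a supremum of divergence ratios. Binary attributes suffice, and the order of the remainder is sharp. We then decide when the eigenvalue formula is correct. For pairwise independent attributes it holds for every $k$ as $\delta/\gamma\to0$. For mutually independent attributes, the setting in which it was stated, it holds for $k\le3$ and fails in general for every $k\ge4$. In the worst case the true slope is a fraction $(1+o(1))(\log_2k)/k$ of the stated one.

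## I. Introduction

Let $X=(X_1,\dots,X_d)$ be a random vector with finite alphabets, and let $U$ be an attribute of $X$, that is, a finite-valued random variable jointly distributed with it. Conditioning on $U$ lowers the total correlation [2] of $X$ by

$$\mathcal L(X|U)=\sum_{i=1}^d I(U;X_i)-I(U;X).\tag{1}$$

This quantity serves as a criterion for unsupervised feature selection [1], [3]. For instance, if the $X_i$ are sensor readings, an attribute with large $\mathcal L(X|U)$ describes something that many sensors see at once.

Huang, Xu and Zheng [1] maximized (1) over $k$-tuples of attributes that are mutually independent and also conditionally independent given $X$. Each attribute has rate at most $\delta$, and each of its symbols has probability above a fixed $\gamma>0$. Their Theorem 1 ($k=1$) and Theorem 2 (general $k$) give the optimal value as

$$\delta\Lambda_k+o(\delta),\qquad \Lambda_k\triangleq\sum_{\ell=1}^k(\lambda^{(\ell)}-1)_+,\tag{2}$$

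where the $\lambda^{(\ell)}$ are the nontrivial eigenvalues of a matrix $\mathbf B$ built from the pairwise marginals. The probability floor $\gamma$ excludes attributes that describe rare events, such as a fault shared by the sensors.

Our first result solves the low-rate problem for every $k$ and every floor, including no floor. The slope depends on $\delta$ and $\gamma$ through the ratio $\delta/\gamma$, and the remainder is uniform (Theorem 1). For a single attribute with a simple top eigenvalue, we also find the coefficient of $\delta^{3/2}$. When the eigenfunction satisfies a skewness condition, this term selects the distribution of the optimal attribute, which (2) leaves free. Under the same condition, (2) holds if and only if $\delta/\gamma\to0$ (Theorem 2).

Our second result concerns the slope at a fixed floor. The proof of (2) in [1] reduces mutual independence to pairwise orthogonality. This gives a valid upper bound, but attaining the bound requires further mixed moments to vanish. We show that this can always be arranged for $k\le3$, and cannot always be arranged for $k\ge4$. Thus Theorem 2 of [1] is false as stated for $k\ge4$ (Theorem 3). We also determine the largest possible loss to leading order (Theorem 4).

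For $k=1$, the two extremes of Theorem 1 are known at the level of slopes. A fixed floor gives (2), and no floor gives a hypercontractivity constant [4]–[6]. Our use of one rare symbol follows Anantharam, Gohari, Kamath and Nair [4]. The counterexample in Theorem 3 relies on a theorem of Soberón [10] about symmetric tensors. Section IV discusses these connections further.

## II. The Optimal Reduction of Total Correlation

Let $P$ be the law of $X$, let $\Omega$ be its support, and put $p_*=\min_{x\in\Omega}P(x)$. We assume $|\Omega|\ge2$. Logarithms are natural unless a base is shown. The letter $C$ denotes constants that depend only on $P$ and $k$.

For $\delta>0$, $0\le\gamma\le1/2$ and $r\ge2$, let $F_{k,r}(\delta,\gamma)$ be the supremum of $\mathcal L(X|U^k)$ over attributes $U^k=(U_1,\dots,U_k)$ such that:

1. $I(U_j;X)\le\delta$ for all $j$;
2. every value in the support of $U_j$ has probability at least $\gamma$;
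3. any $r$ or fewer of the $U_j$ are mutually independent;
4. the $U_j$ are conditionally independent given $X$.

We drop the index $r$ when $r\ge k$, so $F_k$ is the optimum studied in [1]. The ordering of the rates imposed there is only a relabeling.

### A. The Divergence Profile

Let $\mathcal H$ be the space of zero-mean functions on $\Omega$, with the inner product of $L^2(P)$. Define

$$E_ig=\mathbb E[g\mid X_i],\qquad A=\sum_{i=1}^dE_i .$$

In the notation of [1], $\mathbf B=\mathbf B_0\mathbf B_0^{\mathrm T}$, and $\mathbf B_0^{\mathrm T}\mathbf B_0$ represents $A$ in the coordinates $\sqrt P g$. Hence the eigenvalues of $A$ on $\mathcal H$, padded with zeros, are the numbers $\lambda^{(1)}\ge\lambda^{(2)}\ge\cdots$ in (2).

For $g\in\mathcal H$ with $g\ge-1$, put

$$D(g)=\mathbb E[(1+g)\log(1+g)],\qquad R(g)=\frac{\sum_iD(E_ig)}{D(g)}-1\quad(g\ne0).$$

An attribute is specified by probabilities $p_u$ and such functions $g_u$ with $\sum_up_ug_u=0$, through $P(u|x)=p_u(1+g_u(x))$. In these terms,

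$$I(U;X)=\sum_up_uD(g_u),\qquad \mathcal L(X|U)=\sum_{u:\,g_u\neq0}p_uD(g_u)R(g_u).\tag{3}$$

**Lemma 1.** *Let $g\in\mathcal H\setminus\{0\}$ with $g\ge-1$, and put $t_0=\sqrt{p_*}/2$.*

1. *We have $\frac{p_*}2\|g\|^2\le D(g)\le\|g\|^2\le1/p_*$ and $-1\le R(g)\le d-1$.*
2. *For a unit vector $\phi\in\mathcal H$, the function $\rho(t)=R(t\phi)$ extends smoothly to $[-t_0,t_0]$. There $|\rho'|,|\rho''|\le C$ uniformly in $\phi$, and $\rho(0)=\langle\phi,A\phi\rangle-1$.*
3. *For $0<\theta\le1$, we have $R(g)-R(\theta g)\le d\,\bigl(1-D(\theta g)/D(g)\bigr)$.*

*Proof.* See Appendix A.

Nonzero functions $g_1,\dots,g_\ell\in\mathcal H$ are called *$r$-multiplicative* if

$$\mathbb E\prod_{j\in J}g_j=0\qquad\text{whenever }1\le|J|\le r .$$

They are *multiplicative* if this holds for every nonempty $J$. This is a classical notion; see [11].

**Definition 1.** For $0<c\le\infty$, let

$$S_{k,r}(c)=\sup\Big\{\sum_{j=1}^\ell R(g_j):\ g_j\ge-1,\ D(g_j)\le c\Big\},$$

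and let

$$S_{k,r}(0)=\max\Big\{\sum_{j=1}^\ell\bigl(\langle\phi_j,A\phi_j\rangle-1\bigr):\ \|\phi_j\|=1\Big\}.$$

Both optimizations run over $r$-multiplicative systems of size $0\le\ell\le k$. Again we drop $r$ when $r\ge k$.

For a single attribute and $c>0$, this reads

$$S_1(c)=\sup_{Q:\ 0<D(Q\|P)\le c}\frac{\sum_iD(Q_{X_i}\|P_{X_i})}{D(Q\|P)}-1 .$$

### B. The Tradeoff for an Arbitrary Floor

We use the convention $\delta/0=\infty$.

**Theorem 1.** *For all $r\ge2$, $\delta>0$ and $0\le\gamma\le1/2$,*

$$-C\delta^{3/2}(\gamma+\delta)^{1/2}\ \le\ F_{k,r}(\delta,\gamma)-\delta\,S_{k,r}(\delta/\gamma)\ \le\ C\delta^2 .\tag{4}$$

*The lower bound holds even if each attribute takes at most two values. For $k=1$, the upper bound holds with $0$ in place of $C\delta^2$. The function $S_{k,r}$ is nondecreasing and continuous on $[0,\infty]$, and $S_{k,r}(c)\le S_{k,r}(0)+C\sqrt c$.*

*Proof.* See Appendix B.

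In particular, if $\delta\to0$ and $\delta/\gamma\to c\in[0,\infty]$, then $F_{k,r}/\delta\to S_{k,r}(c)$. By continuity, (4) also holds for $\gamma<1/2$ when the floor is a strict inequality, as it is in [1]. For $\gamma>0$, Theorem 1 and the boundedness of $F_{k,r}$ give

$$\bigl|F_{k,r}(\delta,\gamma)-\delta S_{k,r}(0)\bigr|\le C\delta\sqrt{\delta/\gamma}.\tag{5}$$

A system of unit vectors is $2$-multiplicative exactly when it is orthonormal. Ky Fan's maximum principle therefore gives

$$S_{k,r}(0)\le S_{k,2}(0)=\Lambda_k.\tag{6}$$

So for pairwise independent attributes, (2) holds for every $k$, with an explicit remainder, as long as $\gamma/\delta\to\infty$.

### C. The Second-Order Term

Suppose that $\lambda=\lambda^{(1)}>1$ is simple, with unit eigenfunction $\phi$. Choose the sign of $\phi$ so that

$$\tau\triangleq\lambda\,\mathbb E[\phi^3]-\sum_i\mathbb E[(E_i\phi)^3]\ \ge0 .$$

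**Theorem 2.** *Under these assumptions, the following hold.*

1. *For fixed $\gamma\in(0,1/2]$, as $\delta\to0$,*
$$F_1(\delta,\gamma)=(\lambda-1)\delta+\frac{\sqrt2\,\tau}{3}\,\frac{1-2\gamma}{\sqrt{\gamma(1-\gamma)}}\,\delta^{3/2}+O(\delta^2).\tag{7}$$
2. *Let $\tau>0$, fix $\gamma\in(0,1/2]$, and put $M=\sqrt{(1-\gamma)/\gamma}$. If feasible attributes attain (7) within $o(\delta^{3/2})$, then $g_U/\sqrt{2\delta}$ converges in distribution. The limit equals $M\phi$ with probability $\gamma$ and $-\phi/M$ otherwise.*
3. *Let $\tau>0$. Then $S_1(c)>\lambda-1$ for all $c>0$. Moreover, there are $b,c_0>0$ such that*
$$\delta S_1(\delta/\gamma)-F_1(\delta,\gamma)\ge b\,\delta^{3/2}\gamma^{1/2}\qquad\text{whenever }\delta/c_0\le\gamma\le1/2 .$$

*Proof.* See Appendix C.

When $\tau>0$, part 3 and Theorem 1 show that (2) holds for $k=1$ if and only if $\delta/\gamma\to0$. Part 3 also shows that the left side of (4) has the right order on the whole range $\delta/c_0\le\gamma\le1/2$. Across this range, that order varies from $\delta^2$ to $\delta^{3/2}$.

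**Example 1 (Two biased bits).** Let $X_1,X_2$ be identically distributed bits with correlation $\xi\in(0,1)$ and standardized third moment $m_3$. Then $\lambda=1+\xi$ is simple, and $\phi$ is proportional to the sum of the standardized bits. Direct computation gives

$$\tau=\frac{|m_3|\,\xi(1-\xi)}{\sqrt{2(1+\xi)}},$$

which is positive unless the bits are unbiased.

## III. Mutually Independent Attributes and the Eigenvalue Formula

By (5), the slope in the setting of [1] is $S_k(0)$. Hence (2) is correct for a given source exactly when $S_k(0)=\Lambda_k$.

**Theorem 3.** *If $k\le3$, then $S_k(0)=\Lambda_k$ for every source. On the other hand, there are two sources with binary coordinates, full support and identical pairwise marginals such that, for every $k\ge4$, one has $S_k(0)=\Lambda_k$ and the other has $S_k(0)<\Lambda_k$.*

*Proof.* See Appendix D.

For $k\ge4$, therefore, no formula in terms of $\mathbf B$ alone can give the slope. The spectrum does guarantee a certain part of $\Lambda_k$, and the next theorem shows that the guaranteed fraction is asymptotically optimal.

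**Theorem 4.** *Every source satisfies*

$$S_k(0)\ \ge\sum_{j\ge0:\ 2^j\le k}\bigl(\lambda^{(2^j)}-1\bigr)_+ .\tag{8}$$

*Let $\mu_k$ be the infimum of $S_k(0)/\Lambda_k$ over all sources with $\Lambda_k>0$. Then*

$$\frac{\log_2(k+1)}k\ \le\ \mu_k\ \le\ \frac{\log_2k+O(\log\log k)}k\qquad(k\to\infty).$$

*The lower bound holds for every $k$, and the upper bound holds already for binary sources with full support.*

*Proof.* See Appendix E.

Thus a source can have $k$ equally informative eigenfunctions, while $k$ mutually independent attributes capture the worth of only about $\log_2k$ of them. By (5) and (6), this loss disappears when only pairwise independence is required.

## IV. Connections to Existing Techniques

### A. Maximal Correlation and Hypercontractivity

For the information bottleneck, [4] showed that the initial slope is the strong data processing constant, which can exceed the squared maximal correlation. Huang and Zheng [8] noted that locality is an assumption separate from low rate. For several variables, Nair's characterization of hypercontractivity [5], [6] identifies $1/(1+S_1(\infty))$ as the point where the diagonal leaves the hypercontractivity ribbon. The number $1/\lambda^{(1)}$ plays the same role for the maximal correlation ribbon of Beigi and Gohari [6].

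Makur and Zheng [7] proved that divergence ratios over shrinking balls tend to the $\chi^2$ coefficient, which is the analogue of the continuity of $S_1$ at $0$. Ngampruetikorn and Schwab [9] developed a perturbation theory for the bottleneck without a floor. Theorem 1 connects the two extremes uniformly, identifies the radius of the relevant ball as $\delta/\gamma$, and covers several attributes. It is a low-rate result with a source-dependent constant; it does not evaluate $F_{k,r}$ at large rates.

### B. Equipartitions by Hyperplanes

Grünbaum asked whether every mass in $\mathbb R^k$ can be cut into $2^k$ equal parts by $k$ hyperplanes. The answer is yes for $k\le3$ [12], no for $k\ge5$ [13], and, by recent work of Soberón [10], no for $k=4$.

Theorem 3 has the same threshold, because both problems ask for all mixed moments of distinct functions to vanish. Besides Soberón's tensor theorem, Appendix D borrows his idea of perturbing Gaussian moments. Theorem 4 does not depend on [10]. Its lower bound is analogous to repeated bisection, and its upper bound begins with a parameter count like those for equipartitions [13], [14].

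## Appendix A. Proof of Lemma 1

Pinsker's inequality gives $D(g)\ge\frac12(\mathbb E|g|)^2\ge\frac{p_*}2\|g\|^2$. Divergence is at most $\chi^2$-divergence, which here is $\|g\|^2\le1/p_*$. The bounds on $R$ follow from data processing.

Write $(1+z)\log(1+z)-z=z^2\omega(z)$. The function $\omega$ is positive and continuous on $[-1,\infty)$, smooth on $(-1,\infty)$, and satisfies $\omega(z)=\frac12-\frac z6+O(z^2)$. For $|t|\le t_0$ we have $|t\phi|,|tE_i\phi|\le1/2$, and

$$\rho(t)+1=\frac{\sum_i\mathbb E[(E_i\phi)^2\omega(tE_i\phi)]}{\mathbb E[\phi^2\omega(t\phi)]}.$$

The denominator is uniformly bounded below, which proves part 2.

Finally, for $Q=(1+g)P$ we have $D(g)-D(E_ig)=D(Q\|Q_{X_i}P_{X|X_i})$. This is convex in $g$, nonnegative, and zero at $g=0$, so it is nondecreasing along rays. Hence

$$D(E_i\theta g)\ge D(E_ig)-\bigl(D(g)-D(\theta g)\bigr).$$

Sum over $i$, divide by $D(g)$, and use $D(\theta g)\le D(g)$ to obtain part 3. ∎

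## Appendix B. Proof of Theorem 1

Put $\sigma=\min\{1,\sqrt{\delta/\gamma}\}$, so that $\delta^2\le\delta^2/\sigma\le\delta^{3/2}(\gamma+\delta)^{1/2}$. We first prove two lemmas.

**Lemma 2.** *Let $\delta<p_*^2/4$, and let $g\in\mathcal H\setminus\{0\}$ satisfy $g\ge-1$ and $D(g)\le\delta/\gamma$. There is a binary attribute with $p_0,p_1\ge\gamma$, with $g_0,g_1$ multiples of $g$, and with*

$$I(U;X)=\delta,\qquad\mathcal L(X|U)\ge\delta R(g)-C\delta^2/\sigma .$$

*Proof.* Let $\phi=g/\|g\|$ and $\rho(t)=R(t\phi)$. Let $s$ maximize $\rho$ on the compact interval

$$\mathcal T=\{t:\ t\phi\ge-1,\ D(t\phi)\le\delta/\gamma\}.$$

Then $\rho(s)\ge R(g)$. Replacing $\phi$ by $-\phi$ if necessary, we assume $s\ge0$. By Lemma 1, $\mathcal T\supset[-t_0\sigma,t_0\sigma]$ and $s\le C\sigma$. We claim that

$$\rho(s)-\rho(t)\le C(s^2+t^2)/\sigma\qquad\text{whenever }t\phi\ge-1.\tag{9}$$

If $\max(s,|t|)>t_0$, this follows from the boundedness of $\rho$. Otherwise there are two cases. If $s<t_0\sigma$, then $\rho'(s)=0$ and Taylor's theorem applies. If $s\ge t_0\sigma$, the left side is at most $C(s+|t|)\le C(s+|t|)^2/(t_0\sigma)$. This proves (9).

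For $p\le1/2$ and $t\ge0$, consider the attribute

$$p_1=p,\qquad g_1=t\phi,\qquad g_0=t'\phi,\qquad t'=-\frac{pt}{1-p}.$$

Move the point $(p,t)$ along three legs: from $(\gamma,0)$ to $(\gamma,s)$, then to $(1/2,s)$, and then with $p=1/2$ and $t$ increasing. Stop when the rate first equals $\delta$.

This happens while the attribute is still valid. Indeed, validity can end only when $g_0$ takes the value $-1$, or when $g_1$ does so on the third leg. The symbol concerned then has probability at least $1/2$ and $\|g_u\|^2\ge p_*$, so the rate is already at least $p_*^2/4$.

At the stopping point, Lemma 1 gives $\frac{p_*}2pt^2\le\delta\le2pt^2$. The rate carried by the symbol $0$ satisfies

$$w\triangleq(1-p)D(t'\phi)\le2p^2t^2\le Cp\delta\le C\delta^2/t^2 .\tag{10}$$

By (3),

$$\delta\rho(s)-\mathcal L(X|U)=(\delta-w)\bigl(\rho(s)-\rho(t)\bigr)+w\bigl(\rho(s)-\rho(t')\bigr).$$

On the last two legs $s\le t$, and on the first leg $t^2\ge\delta/(2\gamma)\ge\sigma^2/2$. So $s\le Ct$ in all cases, and also $|t'|\le t$. By (9) and (10), the second term is at most $C\delta^2/\sigma$.

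It remains to show that $\rho(s)-\rho(t)\le C\delta/\sigma$. On the second leg $t=s$. On the third leg $s^2\le t^2\le C\delta$, and (9) applies. On the first leg, (10) gives

$$\gamma D(t\phi)=\delta-w\ge(1-C\gamma)\delta,$$

while $\gamma D(s\phi)\le\delta$. Convexity of $D$ then yields

$$\frac ts\ge\frac{D(t\phi)}{D(s\phi)}\ge1-C\gamma .$$

We obtain $\rho(s)-\rho(t)\le C\gamma s$, from part 2 of Lemma 1 if $s\le t_0$ and from part 3 if $s>t_0$. Finally, $\gamma s\le C\gamma\sigma\le C\delta/\sigma$. ∎

**Lemma 3.** *If $U_1,\dots,U_k$ are conditionally independent given $X$, and $I(U_j;X)\le\delta\le1$ for all $j$, then*

$$\Big|\mathcal L(X|U^k)-\sum_j\mathcal L(X|U_j)\Big|\le C\delta^2 .$$

*Proof.* Write $\mathrm{TC}$ for total correlation. For any $Y$,

$$I(U^k;Y)-\sum_jI(U_j;Y)=\mathrm{TC}(U^k|Y)-\mathrm{TC}(U^k).$$

Since $\mathrm{TC}(U^k|X)=0$, the difference in the lemma equals $\sum_i\mathrm{TC}(U^k|X_i)-(d-1)\mathrm{TC}(U^k)$. It therefore suffices to bound by $C\delta^2$ the total correlation of $U^k$ given an event $\mathcal E$, where $\mathcal E$ is $\Omega$ or $\{X_i=x_i\}$.

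Let $q_j$ be the law of $U_j$ given $\mathcal E$. For $x\in\mathcal E$, put $h_{j,x}(u)=P(U_j=u|x)/q_j(u)-1$. This function has $q_j$-mean zero and values in $[-1,1/p_*]$, an interval on which $\omega$ is bounded below. Also $P(x)D(P_{U_j|x}\|q_j)\le I(U_j;X)$ by the chain rule. Hence $\|h_{j,x}\|^2_{L^2(q_j)}\le C\delta$.

The conditional law of $U^k$ has density $\sum_JH_J$ with respect to $\prod_jq_j$, where

$$H_J(u^k)=\mathbb E\Big[\prod_{j\in J}h_{j,X}(u_j)\,\Big|\,\mathcal E\Big].$$

Here $H_\varnothing=1$ and $H_{\{j\}}=0$. The $H_J$ are orthogonal, and $\|H_J\|^2\le(C\delta)^{|J|}$ by Jensen's inequality. Bounding divergence by $\chi^2$-divergence gives $\sum_{|J|\ge2}\|H_J\|^2\le C\delta^2$. ∎

We now prove the upper bound in (4). Take feasible attributes, with perturbations $g_{j,u}$. By (3) and the floor, $D(g_{j,u})\le\delta/\gamma$. For each $j$ with $\mathcal L(X|U_j)>0$, let $g_j$ maximize $R$ among the nonzero $g_{j,u}$. Then $\mathcal L(X|U_j)\le\delta R(g_j)$.

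For a set $J$ of at most $r$ such indices, conditions 3 and 4 give $\mathbb E\prod_{j\in J}(1+g_j)=1$. By induction on $|J|$, the $g_j$ are $r$-multiplicative. Hence

$$\sum_j\mathcal L(X|U_j)\le\delta S_{k,r}(\delta/\gamma).$$

This proves the claim for $k=1$. With Lemma 3, it proves the upper bound for all $k$ when $\delta\le1$.

For the lower bound, let $\delta<p_*^2/4$, and take any system admissible for $S_{k,r}(\delta/\gamma)$. Apply Lemma 2 to each member, draw the resulting attributes independently given $X$, and let the remaining attributes be constant. For $|J|\le r$,

$$P(u_J)=\prod_{j\in J}P(u_j)\cdot\mathbb E\prod_{j\in J}(1+g_{j,u_j})=\prod_{j\in J}P(u_j),$$

because each $g_{j,u_j}$ is a multiple of $g_j$. So the attributes are feasible, and Lemmas 2 and 3 give the lower bound. For larger $\delta$, both sides of (4) follow by enlarging $C$, since $F_{k,r}$ and $S_{k,r}$ are bounded.

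Finally, multiplicativity is preserved when the functions are rescaled. Parts 1 and 2 of Lemma 1 therefore give

$$S_{k,r}(0)\le S_{k,r}(c)\le S_{k,r}(0)+C\sqrt c .$$

Shrinking each function until its divergence is at most $\theta c$, and using part 3, gives

$$0\le S_{k,r}(c)-S_{k,r}(\theta c)\le kd(1-\theta).$$

Also $S_{k,r}$ is constant for $c\ge1/p_*$. These facts prove monotonicity and continuity. ∎

## Appendix C. Proof of Theorem 2

Write $g=t\phi+w$ with $w\perp\phi$, and let $\kappa=\lambda-\lambda^{(2)}>0$. For small $g$, the quantity $\Delta(g)\triangleq\sum_iD(E_ig)-\lambda D(g)$ has the expansion

$$\Delta(g)=-\tfrac12\langle g,(\lambda-A)g\rangle+\tfrac16\Big(\lambda\,\mathbb E[g^3]-\sum_i\mathbb E[(E_ig)^3]\Big)+O(\|g\|^4).$$

The cubic form in parentheses equals $\tau t^3+O(\|g\|^2\|w\|)$. Absorbing this error into the quadratic and quartic terms gives

$$\Delta(g)\le\frac\tau6t^3-\frac\kappa4\|w\|^2+C\|g\|^4,\qquad\Delta(t\phi)=\frac\tau6t^3+O(t^4).\tag{11}$$

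Note that $\mathcal L(X|U)=(\lambda-1)I(U;X)+\mathbb E\,\Delta(g_U)$.

*Part 1.* We use a classical skewness bound (cf. [15]). Let $h$ have mean zero and variance one, with all atoms of probability at least $\gamma$. Cantelli's inequality gives $h\le M$, where $M=\sqrt{(1-\gamma)/\gamma}$. Therefore

$$0\le\mathbb E\bigl[(M-h)(h+1/M)^2\bigr]=M-1/M-\mathbb E[h^3].\tag{12}$$

Equality holds for the variable $h_*$ that equals $M$ with probability $\gamma$ and $-1/M$ otherwise.

For a feasible attribute, $\|g_u\|^2=O(\delta)$ for every $u$. Hence

$$\mathbb E[t_U^2]\le\mathbb E\|g_U\|^2=2I(U;X)+O(\delta^{3/2}).$$

Applying (12) to the standardization of $t_U$ gives

$$\mathbb E[t_U^3]\le(M-1/M)(2\delta)^{3/2}+O(\delta^2).$$

Since $M-1/M=(1-2\gamma)/\sqrt{\gamma(1-\gamma)}$, the upper bound in (7) follows from (11). For the lower bound, take $g_U=th_*\phi$, with $t>0$ chosen so that the rate is $\delta$. Then $t^2=2\delta+O(\delta^{3/2})$, and the second relation in (11) applies.

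*Part 2.* Near equality in the preceding bounds forces $I(U;X)/\delta\to1$ and $\mathbb E\|w_U\|^2=o(\delta)$. Thus $\mathbb E[t_U^2]/(2\delta)\to1$. Since $\tau>0$, it also forces the expression in (12) to tend to zero for the standardized $t_U$. Every atom has probability at least $\gamma$, so every value approaches $\{M,-1/M\}$. The zero mean determines the limiting probabilities.

*Part 3.* By (11), $R(t\phi)=\lambda-1+\tau t/3+O(t^2)$. Taking $t=\sqrt c$ gives

$$S_1(c)\ge\lambda-1+\tau\sqrt c/4$$

for small $c$. The first assertion follows by monotonicity.

Now let $c=\delta/\gamma\le c_0$, where $c_0\le1$ is small, and let $U$ be feasible with rate $I$. Then $\|g_u\|^2\le Cc$ for all $u$. Call $u$ *bad* if $t_u\le\|g_u\|/2$, and *good* otherwise. Put $\beta=\sum_{u\text{ bad}}p_u\|g_u\|^2$.

For a bad symbol, either $t_u\le0$ or $\|w_u\|^2\ge\frac34\|g_u\|^2$. In both cases (11) gives, when $g_u\neq0$,

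$$R(g_u)\le\lambda-1+Cc\le S_1(c)-\tau\sqrt c/8 .$$

For good symbols, $R(g_u)\le S_1(c)$. Hence (3) gives

$$\delta S_1(c)-\mathcal L(X|U)\ge(\lambda-1)(\delta-I)+\frac{p_*\tau}{16}\sqrt c\,\beta.\tag{13}$$

Since $\mathbb E[t_U]=0$, the Cauchy–Schwarz inequality gives

$$\sum_{u\text{ good}}p_u\|g_u\|^2\le C\sqrt c\sum_{u\text{ good}}p_ut_u=-C\sqrt c\sum_{u\text{ bad}}p_ut_u\le C\sqrt{c\beta}.$$

Also $\beta\le Cc$, so $I\le C\sqrt{c\beta}$.

If $I\ge\delta/2$, the second term of (13) is thus at least a positive constant times $\delta^2/\sqrt c=\delta^{3/2}\gamma^{1/2}$. If $I<\delta/2$, the first term is at least $(\lambda-1)\delta/2$, which suffices because $\delta,\gamma\le1$. ∎

## Appendix D. Proof of Theorem 3

Let $k\le3$, and take orthonormal eigenfunctions for those of the first $k$ eigenvalues that exceed $1$. If there are at most two, they are multiplicative. If there are three, rotate the first two within their span. A quarter turn replaces $(\phi_1,\phi_2)$ by $(\phi_2,-\phi_1)$, and so reverses the sign of $\mathbb E[\phi_1\phi_2\phi_3]$. This moment therefore vanishes at some angle. The rotation preserves orthonormality and $\sum_j\langle\phi_j,A\phi_j\rangle$, so $S_k(0)=\Lambda_k$.

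For $k\ge4$ we use the following result.

**Lemma 4 (Soberón [10, Theorem 2]).** *There are a symmetric trilinear form $\Theta_3$ and a symmetric quadrilinear form $\Theta_4$ on $\mathbb R^4$ such that no orthonormal basis $v_1,\dots,v_4$ satisfies both $\Theta_3(v_a,v_b,v_c)=0$ for all $a<b<c$ and $\Theta_4(v_1,v_2,v_3,v_4)=0$.*

Let $Z\in\mathbb R^4$ have independent coordinates, each with probability $1/2$ at $0$, $1/6$ at each of $\pm1$, and $1/12$ at each of $\pm2$. Its moments up to order four are those of a standard Gaussian vector.

The monomials of degree at most four are linearly independent on the grid $\{0,\pm1,\pm2\}^4$. So there is a signed measure $\nu$ on the grid whose moments of orders $0,1,2$ vanish and whose third and fourth moment tensors are $\Theta_3$ and $\Theta_4$. For a small $\eta>0$, let $W$ have law $P_Z+\eta\nu$.

Then $W$ has mean zero and identity covariance. In any orthonormal basis, the moments of three or four distinct coordinates of $W$ are $\eta$ times the five numbers in Lemma 4. By compactness of the orthogonal group, the largest of their absolute values is bounded away from zero.

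Given $W$, draw independent signs $X_{a,i}$, for $1\le a\le4$ and $1\le i\le n$, with $\mathbb E[X_{a,i}|W]=W_a/4$. This source has full support and unbiased coordinates. The correlation of two distinct coordinates is $1/16$ within a block and $0$ across blocks.

For unbiased signs,

$$Ag=\sum_i\langle g,X_i\rangle X_i,\tag{14}$$

so the nonzero eigenvalues of $A$ are those of the covariance matrix. Here they are $1+(n-1)/16$, with multiplicity four, and $15/16$. The top eigenspace has an orthonormal basis $Y_1,\dots,Y_4$ of normalized block sums.

As $n\to\infty$, $Y_a\to W_a$ in $L^4$ by the law of large numbers and bounded convergence. For large $n$, therefore, no orthonormal basis of the top eigenspace is multiplicative.

All other eigenvalues are strictly below $1$. So an orthonormal system of any size attains $\Lambda_k=\Lambda_4$ only if it is a basis of the top eigenspace. Since the maximum defining $S_k(0)$ is attained, $S_k(0)<\Lambda_k$ for every $k\ge4$.

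Replacing $W$ by $Z$ leaves the pairwise marginals unchanged and makes the four blocks independent. Then $Y_1,\dots,Y_4$ are multiplicative, and $S_k(0)=\Lambda_k$. ∎

## Appendix E. Proof of Theorem 4

**The lower bound.** Suppose $\phi_1,\dots,\phi_j$ have been chosen, with $2^j\le k$ and $\lambda^{(2^j)}>1$. Their nonempty subsets give $2^j-1$ products. The span of the first $2^j$ eigenfunctions thus contains a unit vector $\phi_{j+1}$ orthogonal to all these products. The enlarged system is multiplicative, and $\langle\phi_{j+1},A\phi_{j+1}\rangle\ge\lambda^{(2^j)}$. Starting from $j=0$, this proves (8).

The sequence $(\lambda^{(\ell)}-1)_+$, $1\le\ell\le k$, is a nonnegative combination of indicators of intervals $[1,m]$ with $m\le k$. For such an indicator, the ratio of the right side of (8) to $\Lambda_k$ is

$$\frac{\lfloor\log_2m\rfloor+1}m\ge\frac{\log_2(m+1)}m\ge\frac{\log_2(k+1)}k .$$

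**The upper bound.** Let $n=\lceil(\log_2k)^4\rceil$ and $d=kn$. Let $T\ge3$ be the least integer for which

$$N\triangleq2^T-1-T-\binom T2>Td .$$

Then $T=\log_2k+O(\log\log k)$ and $T^4/n=O(1)$.

We identify $v\in\mathbb R^d$ with the function $v\cdot x$ on $\{\pm1\}^d$. Degrees of functions refer to their multilinear expansions. Call $(v_1,\dots,v_T)$ *free* if the $N$ products $\prod_{j\in J}(v_j\cdot x)$ with $|J|\ge3$ are linearly independent modulo functions of degree at most two.

*Step 1: There is a full-support law $P_0$, with unbiased and pairwise independent coordinates, under which no free tuple is multiplicative.*

Full-support laws with these pairwise marginals form a nonempty open subset of some $\mathbb R^m$, parametrized by the moments of three or more distinct coordinates. The free tuples form an open subset of $\mathbb R^{Td}$.

For a free tuple, the vanishing of the $N$ expected products imposes $N$ affine equations on the law, with independent linear parts. The pairs of a free tuple and a law satisfying these equations therefore form a manifold of dimension $Td+m-N<m$. Its projection to $\mathbb R^m$ has measure zero. Choose $P_0$ outside this projection.

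In Steps 2 and 3, let $v_1,\dots,v_\ell$ be orthonormal vectors that are multiplicative under $P_0$, and let $V$ be their span.

*Step 2: We have $\ell<T(T+1)/2$.*

Otherwise, form disjoint groups of the vectors, of sizes $1,2,\dots,T$. Successively choose a nonzero combination $z_j$ of the $j$th group that vanishes at the coordinates $i_1,\dots,i_{j-1}$, and a coordinate $i_j$ where it does not vanish. By multilinearity, $z_1,\dots,z_T$ are multiplicative.

They are also free. Given a nontrivial combination of their products, let $s\ge3$ be the largest size of a set that occurs. Among the occurring sets of size $s$, let $J$ have the smallest sum of elements. Consider the monomial $\prod_{j\in J}x_{i_j}$.

The product indexed by a set $J'$ of size $s$ can contain this monomial only through a bijection $\pi:J'\to J$ with $\pi(j)\ge j$ for all $j$. By the choice of $J$, this forces $J'=J$ and $\pi=\mathrm{id}$. The monomial therefore has a nonzero coefficient, and the combination has degree $s\ge3$. This contradicts Step 1.

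*Step 3: There is a set $\Gamma$ of at most $T^4$ coordinates such that $V_0=\{v\in V:\operatorname{supp}v\subset\Gamma\}$ has codimension less than $T$ in $V$.*

Start with $\Gamma=\varnothing$. Whenever some vector of $V$ has between $1$ and $T^2$ nonzero coordinates outside $\Gamma$, add those coordinates to $\Gamma$. Each addition lowers the dimension of the restriction of $V$ to the complement of $\Gamma$. So the process ends with $|\Gamma|\le\ell T^2\le T^4$.

Suppose the codimension is at least $T$. Then some $T$ of the vectors, say $v_1,\dots,v_T$, remain linearly independent outside $\Gamma$. Every nonzero combination of them has more than $T^2$ nonzero coordinates.

Let $y_i=(v_1(i),\dots,v_T(i))\in\mathbb R^T$. These vectors still span $\mathbb R^T$ after any $T^2$ of them are deleted. We can thus choose disjoint index sets $\Gamma_1,\dots,\Gamma_T$ such that each $\{y_i:i\in\Gamma_a\}$ is a basis.

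Consider a nontrivial combination of the products of $v_1,\dots,v_T$, and let $s\ge3$ be the largest size that occurs. Its terms of size $s$ define a nonzero homogeneous polynomial on $\mathbb R^T$. Let $\Psi$ be the associated symmetric $s$-linear form. For distinct $i_1,\dots,i_s$, the coefficient of $x_{i_1}\cdots x_{i_s}$ in the combination is $s!\,\Psi(y_{i_1},\dots,y_{i_s})$.

As $i_a$ ranges over $\Gamma_a$, each argument ranges over a basis. So one of these coefficients is nonzero. Hence $(v_1,\dots,v_T)$ is free, again contradicting Step 1.

*Step 4: Construction of the source.*

Split the coordinates into $k$ blocks of size $n$. Let $\Pi$ be the orthogonal projection onto the vectors that are constant on each block. Its diagonal entries equal $1/n$. Splitting $V$ into $V_0$ and its orthogonal complement, Step 3 gives

$$\sum_jv_j^{\mathrm T}\Pi v_j\le T+\frac{|\Gamma|}n\le T+\frac{T^4}n\tag{15}$$

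for every orthonormal system of linear forms that is multiplicative under $P_0$.

Put $K=(n\Pi-\mathrm{Id})/(n-1)$. This matrix has zero diagonal and satisfies $K\preceq\Pi$. Its eigenvalues are $1$, with multiplicity $k$, and $-1/(n-1)$. For small $\varepsilon>0$, define

$$P_\varepsilon(x)=P_0(x)+\varepsilon\,2^{-d}\sum_{i<i'}K_{ii'}x_ix_{i'} .$$

This law has full support, unbiased coordinates and covariance $\Sigma=\mathrm{Id}+\varepsilon K$. By (14), $\Lambda_k=k\varepsilon$.

Take a system attaining $S_k(0)$ under $P_\varepsilon$. Each member $\phi$ has $\langle\phi,A\phi\rangle\ge1$, since otherwise deleting it would increase the value. Write $\phi=v\cdot x+\phi^\perp$, where $\phi^\perp$ is orthogonal to all linear forms in $L^2(P_\varepsilon)$. Then

$$1=v^{\mathrm T}\Sigma v+\|\phi^\perp\|^2,\qquad\langle\phi,A\phi\rangle=v^{\mathrm T}\Sigma^2v,$$

and consequently

$$0\le\langle\phi,A\phi\rangle-1=\varepsilon\,v^{\mathrm T}K\Sigma v-\|\phi^\perp\|^2.\tag{16}$$

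The vectors $v$ are bounded, so $\|\phi^\perp\|^2=O(\varepsilon)$.

Along a suitable sequence $\varepsilon\to0$, the systems have a fixed size and converge pointwise to linear forms. These forms are orthonormal and multiplicative under $P_0$. By (15) and (16), along this sequence,

$$\limsup\frac{S_k(0)}{\Lambda_k}\le\frac1k\Big(T+\frac{T^4}n\Big)=\frac{\log_2k+O(\log\log k)}k .\qquad∎$$
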